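# Revivals after one-half of the Kibble-Zurek quench: a complete list up to nearly exponential times

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ring of $N$ Ising spins is driven to its critical point with quench time $\tau_Q$ and then evolves freely. We find all revivals of its Loschmidt echo up to times $\exp[(N/\sqrt{\tau_Q})^{1-\alpha}]$, for any $\alpha>0$. The known revivals of period $N/2$ are the first generation of a hierarchy. Generation $m$ has period $N^{2m+1}/(2\pi^{2m})$, and it fully restores the many-body state precisely when $N\ll\tau_Q^{(2m+3)/(4m+3)}$. We derive the heights and shapes of the peaks, prove that there are no others, and compute how rare revivals are in the infinite-time limit. The transverse magnetization has a similar hierarchy.

## I. Introduction

Imagine a finite system that is slowly brought to a quantum critical point and left there. It arrives excited, so its state keeps changing, and by the recurrence theorem it must eventually come back. We ask at which times this happens.

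For the Ising chain, the Kibble-Zurek theory [1,2] associates the length $\hat\xi\sim\sqrt{\tau_Q}$ with a linear quench. Two large numbers built from this length will control the answer:

$$
K=\frac{N}{2\pi\sqrt{\tau_Q}},\qquad M=K^{4/3}. \tag{1}
$$

The first counts the strongly excited modes. The second turns out to count the modes that must rephase for the state to return.

Białończyk and Damski [3] found that the Loschmidt echo $L(t)$ and the transverse magnetization have peaks with quasi-period $N/2$. Their approximation explains the widths of the peaks, but not the decay seen in their numerics. The closest later work is that of Gu and Qiu [4], who analyzed the first rephasing time rigorously. They proved that for $\sqrt{\tau_Q}\ll N\ll\tau_Q^{3/2}$ subsystems of size $\hat\xi$ revive at that time, while

$$
-\ln L(N/2)\simeq\frac{N^2}{4608\,\tau_Q^2}. \tag{2}
$$

Revivals on the time scale $N$ have also been studied after sudden quenches [5]. At the opposite extreme, there are estimates of mean recurrence times [6] and general bounds on first recurrences [7]. These do not locate the returns of a given chain.

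Our aim is to cover the times between these extremes. We prove three results.

1. After the ordinary revivals have died out, the state can return again. There are generations $m=0,1,2,\dots$ of revivals with periods $t_m\simeq N^{2m+1}/(2\pi^{2m})$. The $n$-th revival of generation $m$ has height
$$
L_{m,n}=\exp\left[-\frac{\kappa_m}{128\pi}\frac{N}{\tau_Q^2}\left(\frac{4nt_m}{(2m+3)!}\right)^{3/(2m+3)}\right]+o(1), \tag{3}
$$
where the numbers $\kappa_m$ are defined in (22). The case $m=0$, $n=1$ corresponds to (2).

2. There are no other revivals before the time $\exp(K^{1-\alpha})$, for any fixed $\alpha>0$.

3. Revivals resume by the time $\exp[O(K^{4/3})]$. In the long run they occupy a fraction $\exp[-(\mathrm{const}+o(1))K^{4/3}]$ of time, with an explicit constant.

For example, let $N=\tau_Q^{2/3}$. The ordinary revivals fade at $t\sim N^2$. Full revivals reappear at $t\simeq N^3/2\pi^2$ and fade at $t\sim N^{10/3}$. The next one comes after $\exp(N^{1/4-o(1)})$ and before $\exp[O(N^{1/3})]$.

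Rephasing of higher-order terms in a dispersion relation is familiar from the super-revivals of single-particle wave packets [8]. Here a diverging number of modes must rephase at once, and the main difficulty is to exclude accidental coincidences.

Sec. II defines the model, and Sec. III describes the state produced by the quench. Sec. IV analyzes the phases of free evolution, and Sec. V applies this analysis to the magnetization. The three results above are proved in Secs. VI–VIII and summarized in Sec. IX.

## II. Model

We consider the periodic chain

$$
\hat H(g)=-\sum_{i=1}^N\left(\sigma^x_i\sigma^x_{i+1}+g\sigma^z_i\right)
$$

with even $N$. The field is $g=1-t/\tau_Q$ for $t\le0$ and $g=1$ for $t>0$. The chain is in its ground state at $t=-\infty$.

All asymptotic statements refer to $N\to\infty$ with $\tau_Q^{1/2+\eta}\le N\le\tau_Q^{2-\eta}$, where $\eta>0$ is arbitrarily small but fixed. This implies

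$$
N^{c}\le K\le M\le N^{1-c}. \tag{4}
$$

The letters $c$ and $C$ denote positive constants that depend only on fixed parameters and may change from line to line. We write $\|x\|$ for the distance from $x$ to the nearest integer.

The Jordan-Wigner transformation splits the dynamics into two-level systems [2,3],

$$
i\frac{d}{dt}\begin{pmatrix}v_k\\u_k\end{pmatrix}
=2\begin{pmatrix}g-\cos k&-\sin k\\-\sin k&\cos k-g\end{pmatrix}\begin{pmatrix}v_k\\u_k\end{pmatrix}. \tag{5}
$$

Here $k=j\theta$, $\theta=\pi/N$, and $j=1,3,\dots,N-1$. **The index $j$ is always odd.** At $g=1$ the eigenvalues are $\pm\varepsilon_k$, with $\varepsilon_k=4\sin(k/2)$.

Let $p_k$ be the excitation probability at $t=0$, and put $w_j=4p_k(1-p_k)$. Then

$$
L(t)=|\langle\psi(0)|\psi(t)\rangle|^2=\prod_j\left[1-w_j\sin^2(\pi f_j)\right],\qquad f_j=\frac{4t}{\pi}\sin\frac{j\theta}{2}. \tag{6}
$$

In particular,

$$
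-\ln L(t)\ge4\sum_jw_j\|f_j\|^2. \tag{7}
$$

## III. Excitation on the way to the critical point

We need three properties of the state at $t=0$. Let $x=k\sqrt{\tau_Q}=j/2K$. For all modes,

$$
w_j\le4p_k\le C\min\{1,(K/j)^4\}. \tag{8}
$$

For $j\ge K$,

$$
w_j=(K/j)^4\left[1+O(K^2/j^2+j^2/N^2)\right]. \tag{9}
$$

Uniformly for bounded $x$,

$$
w_j=W(x)+o(1),\qquad W(x)=1-\left(1-e^{-2\pi x^2}\right)\cos^2\chi(x), \tag{10}
$$

where $\chi(x)=\frac\pi4+\arg\Gamma(\frac12+\frac{ix^2}2)-\arg\Gamma(1+\frac{ix^2}2)$.

The algebraic tail (9) is known [4,9], and so is the half Landau-Zener solution behind (10) [10]. We derive both because we need uniform error bounds.

Put $X=\sqrt{\tau_Q}\sin k$, $s=\sqrt{\tau_Q}(g-\cos k)$, and $E=\sqrt{s^2+X^2}$. Equation (5) becomes $-i\partial_s\psi=2(s\sigma^z-X\sigma^x)\psi$. The variable $s$ decreases from infinity to $s_0=\sqrt{\tau_Q}(1-\cos k)$, where $E$ equals $E_0=2\sqrt{\tau_Q}\sin(k/2)$.

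With dynamical phases removed, the amplitudes of the instantaneous ground and excited states obey

$$
a_e'=-\mu e^{i\Phi}a_g,\qquad a_g'=\mu e^{-i\Phi}a_e,\qquad \mu=\frac{X}{2E^2},\qquad\Phi'=-4E,
$$

with $a_e(\infty)=0$. Setting $\beta=X/8E^3$ and integrating by parts, we get

$$
a_e(s)=-i\beta e^{i\Phi}a_g-i\int_s^\infty\beta'e^{i\Phi}a_g\,ds'-i\int_s^\infty\beta\mu\,a_e\,ds'.
$$

Since $\beta$ decreases and $\int_0^\infty\mu\,ds=\pi/4$, we have $|a_e|\le3\beta$. This proves (8).

It also shows that the first term has modulus $\beta+O(\beta^2)$ and that the last term is $O(\beta^2)$. We integrate the middle term by parts once more. The function $\beta'/4E$ is $O(X/E^5)$, and its derivative is $O(X/E^6)$. As $E^2\ge E_0^2+(s-s_0)^2$, the middle term is $O(X/E_0^5)$ at $s=s_0$. Hence $\sqrt{p_k}=(X/8E_0^3)[1+O(E_0^{-2})]$, which gives (9).

For bounded $x$ we have $s_0\to0$ and $X-x\to0$, and the critical eigenvectors tend to $(1,\pm1)/\sqrt2$. The exact solution [3] can be written in terms of Weber functions as

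$$
u_k=e^{-\pi X^2/4-i\pi/4}D_{-iX^2}(2e^{i\pi/4}s),\qquad v_k=Xe^{-\pi X^2/4}D_{-iX^2-1}(2e^{i\pi/4}s).
$$

Using $D_\nu(0)=2^{\nu/2}\sqrt\pi/\Gamma(\frac{1-\nu}2)$, we obtain at $t=0$

$$
|u_k|^2-|v_k|^2=e^{-\pi x^2}+o(1),\qquad 2u_k^*v_k=\sqrt{1-e^{-2\pi x^2}}\,e^{i\chi(x)}+o(1). \tag{11}
$$

Since $p_k=|u_k-v_k|^2/2+o(1)$, this proves (10).

Finally, $W(x)\ge e^{-2\pi x^2}$. Using (9) for large $j/K$ and (10) otherwise, we find

$$
w_j\ge c\min\{1,(K/j)^4\}\qquad\text{for }j\le M. \tag{12}
$$

## IV. Phases accumulated during free evolution

Only the values of $f_j$ modulo one matter. We therefore expand $f_j$ in polynomials that take integer values at $j=2l+1$:

$$
U_m(j)=b_m\,j\prod_{i=1}^m\left[j^2-(2i-1)^2\right]=2\binom{l+m}{2m+1}+\binom{l+m}{2m},\qquad b_m=\frac1{4^m(2m+1)!}. \tag{13}
$$

Thus $U_0=j$ and $U_1=(j^3-j)/24$. For positive odd $j$ we have $0\le U_m(j)\le b_mj^{2m+1}$.

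The classical formula for the sine of an odd multiple of an angle reads $\sin j\phi=\sin\phi\sum_m(-4\sin^2\phi)^mU_m(j)$. It gives $f_j=\sum_m(-1)^m(t/t_m)U_m(j)$, where

$$
q=4\sin^2\frac\theta2,\qquad t_m=\frac{\pi}{2q^{m+1/2}}\simeq\frac{N^{2m+1}}{2\pi^{2m}}. \tag{14}
$$

Let $\delta_m\in[-\frac12,\frac12)$ be $t/t_m$ minus its nearest integer. Then, exactly,

$$
f_j\equiv\delta_0\,j+\phi_j\pmod 1,\qquad\phi_j=\sum_{m\ge1}(-1)^m\delta_mU_m(j). \tag{15}
$$

We will use two consequences of this representation.

**Truncation.** Let $t\le N^B$ with $B\ge1$ fixed. By (4), we can fix an integer $R\ge B$ with $N^B(M/N)^{2R+3}\le1/N$. Since $|\delta_m|\le t/t_m\le t\theta^{2m+1}$,

$$
\sum_{m>R}|\delta_m|U_m(j)\le\frac CN\left(\frac jM\right)^{2R+3}. \tag{16}
$$

**Tuning.** Fix $m$. Take an integer $n\ge1$ and target values $\delta_1^*,\dots,\delta_m^*\in[-\frac14,\frac14]$. Put $n_m=n$, and for $i=m,\dots,1$ let $n_{i-1}$ be the integer nearest to $(n_i+\delta_i^*)/q$. Because $t/t_i=qt/t_{i-1}$, the time $t=n_0t_0$ satisfies

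$$
\delta_0=0,\qquad t/t_i=n_i+\delta_i^*+O(q)\quad(1\le i\le m). \tag{17}
$$

So the $\delta_i$ can be set independently, with accuracy $O(N^{-2})$.

## V. Revivals of the transverse magnetization

The magnetization is $S^z=\frac2N\sum_k(|u_k|^2-|v_k|^2)$. Expanding in the critical eigenbasis, we have

$$
|u_k(t)|^2-|v_k(t)|^2=(1-2p_k)\sin\frac k2+\mathrm{Re}\left(Z_je^{2\pi if_j}\right),\qquad|Z_j|\le\sqrt{w_j}.
$$

By (8), the time-independent terms contribute $2/\pi+O(1/\tau_Q)$ to $S^z$. For bounded $x$, Eqs. (5) and (11) give $Z_j=Z(x)+o(1)$, where

$$
Z(x)=e^{-\pi x^2}+i\sqrt{1-e^{-2\pi x^2}}\,\sin\chi(x).
$$

Both $Z_j$ and $Z(x)$ are bounded by the integrable function $C\min\{1,x^{-2}\}$. Therefore, uniformly in all $t\ge0$,

$$
\sqrt{\tau_Q}\left[S^z(t)-\frac2\pi\right]=\frac1{\pi K}\sum_j\mathrm{Re}\left[Z(j/2K)\,e^{2\pi if_j}\right]+o(1). \tag{18}
$$

Let $T_m\simeq t_m$ be the time (17) with $n=1$ and all $\delta_i^*=0$. For $|t-T_m|\le t_0$ we have $\delta_i=O(q)$ for $1\le i\le m+1$, and $\delta_i=O(q^{i-m})$ for larger $i$. Hence $\phi_j\to0$ for bounded $j/K$ whenever $qK^{2m+3}\to0$, that is, whenever

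$$
N\ll\tau_Q^{(2m+3)/(4m+2)}.
$$

Under this condition (18) is a Riemann sum, and for bounded $s$

$$
S^z\!\left(T_m+s\sqrt{\tau_Q}\right)=\frac2\pi+\frac{F(s)+o(1)}{\sqrt{\tau_Q}},\qquad F(s)=\frac1\pi\int_0^\infty\mathrm{Re}\left[Z(x)e^{4isx}\right]dx. \tag{19}
$$

At a time $t_0/2$ later, the same peak appears with the opposite sign. We add two comments.

First, the profile $F$ is the same for every generation. Equation (18) at $t=0$ gives $S^z(0)-2/\pi\simeq1/(2\pi\sqrt{\tau_Q})$. The prefactor $1/2\pi\approx0.159$ agrees with the value $e^{-1.8465}\approx0.158$ fitted in [3]. For $m=0$, the condition on $N$ is the one found for subsystems in [4].

Second, there are fractional revivals. Let $N\ll\tau_Q^{5/6}$ and $t=t_1/2+O(t_0)$. For bounded $j/K$, the factor $e^{2\pi i\phi_j}$ then approaches $(-1)^{U_1(j)}=\sqrt2\cos(\pi j/4)$. Each peak therefore splits into two copies of relative height $1/\sqrt2$, displaced by $\pm t_0/8$. This is the Talbot effect for cubic dispersion [11].

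## VI. Revivals of the Loschmidt echo

One formula describes the echo at all polynomial times. For every fixed $B$, uniformly in $0\le t\le N^B$,

$$
\boxed{\,L(t)=\exp\left(-\sigma^2\delta_0^2-\mathcal J[P_t]\right)+o(1)\,} \tag{20}
$$

where $\sigma^2=4\pi^2IK^3$, $I=\int_0^\infty x^2W(x)\,dx$, and

$$
P_t(y)=\pi\sum_{m=1}^R(-1)^mb_m\delta_m(My)^{2m+1},\qquad\mathcal J[P]=\frac12\int_0^\infty\frac{\sin^2P(y)}{y^4}\,dy.
$$

We first show that the modes can rephase only if every $\delta_m$ is small. We then prove (20) and deduce (3).

**Rigidity of the phases.** There is $\rho_0>0$, depending only on $R$, such that for all sufficiently large $J\le M$

$$
\frac1J\sum_{j\le J}\|f_j\|^2\le\rho_0\quad\Longrightarrow\quad|\delta_m|\le J^{-2m-1}\quad(0\le m\le R). \tag{21}
$$

The proof uses Weyl's method of repeated differences. Consider a real polynomial

$$
Q(l)=\sum_{i=0}^D\beta_i\binom{l+\lfloor i/2\rfloor}{i}\qquad\text{with}\qquad\sum_{1\le 2l+1\le J}\|Q(l)\|\le\rho J.
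$$

We claim that $\|\beta_i\|\le C\rho J^{-i}$ for all $i$, provided $\rho$ is small enough in terms of $D$. For $D=0$ this is clear.

For $D\ge1$, take steps $1\le h_1,\dots,h_D\le H=\lfloor J/8D\rfloor$. The $D$-fold difference of $Q$ with these steps equals $\beta_Dh_1\cdots h_D$ for every $l$. Averaging over $0\le l\le J/8$ gives

$$
\|\beta_Dh_1\cdots h_D\|\le2^{D+3}\rho.
$$

If $\|hy\|\le\rho'<1/4$ for all $1\le h\le H$, induction on $h$ shows that $\|hy\|=h\|y\|$, so $\|y\|\le\rho'/H$. Applying this to each step in turn, we get $\|\beta_D\|\le C\rho J^{-D}$. Deleting the top term of $Q$ thus changes each $\|Q(l)\|$ by at most $C\rho$. The claim follows by induction on $D$.

Now let $Q$ be the right-hand side of (15), truncated at $m=R$. By (13), its coefficients are $\beta_{2m}=(-1)^m\delta_m$ and $\beta_{2m+1}=2\beta_{2m}$. By (16) and the Cauchy-Schwarz inequality, we may take $\rho=\sqrt{\rho_0}+C/N$. The even coefficients give $|\delta_m|<1/4$. The odd ones then give $2|\delta_m|=\|2\delta_m\|\le C\rho J^{-2m-1}$, which proves (21).

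**Derivation of (20).** On odd polynomials of bounded degree without a linear term, $\mathcal J$ is continuous, and it is positive for $P\ne0$. It also obeys

$$
\mathcal J[P(\lambda y)]=\lambda^3\mathcal J[P(y)].
$$

Any nonzero $P$ can be rescaled into the compact set where its largest coefficient has modulus one. Hence $\mathcal J[P]\to\infty$ when any coefficient diverges.

It suffices to prove (20) along an arbitrary sequence of $(N,\tau_Q,t)$. Put

$$
\Theta=\max\left\{\sigma|\delta_0|,\ M^3|\delta_1|,\ \dots,\ M^{2R+1}|\delta_R|\right\}.
$$

After passing to a subsequence, either $\Theta\to\infty$, or both $\sigma\delta_0$ and $P_t$ converge.

*Case 1: $\Theta\to\infty$.* The exponential in (20) tends to zero, and we must show that $L$ does too. Suppose instead that $-\ln L$ is bounded along a subsequence.

Take $J=\lambda M$ with $\lambda$ small and fixed. By (7) and (12), $J^{-1}\sum_{j\le J}\|f_j\|^2\le C\lambda^3$, with $C$ independent of $\lambda$. So (21) applies and yields $\delta_m=O(M^{-2m-1})$ for $0\le m\le R$. With (16), this gives $|\phi_j|\le C(j/M)^3$ for $j\le M$.

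For $j\le K$, both $\delta_0j$ and $\phi_j$ are then $o(1)$, so $\|f_j\|=|\delta_0j+\phi_j|$. Moreover, $\sum_{j\le K}\phi_j^2=O(1/K)$. Using (7) and (12) again, we get $\delta_0^2K^3=O(1)$. Thus $\Theta$ is bounded, a contradiction.

*Case 2: $\sigma\delta_0$ and $P_t$ converge.* Now $\delta_0=O(K^{-3/2})$, and $|\phi_j|\le C(j/M)^3$ for $j\le M$. By (8), $\max_jw_j\sin^2(\pi f_j)=O(1/K)$. Hence

$$
-\ln L=[1+o(1)]\sum_jw_j\sin^2(\pi f_j).
$$

We split this sum at $J_1=K^{7/6}$, which satisfies $K\ll J_1\ll M$. By (8),

$$
\sum_{j\le J_1}w_j\phi_j^2\le C(J_1/M)^3\to0,\qquad\sum_{j>J_1}w_j(\delta_0j)^2\le CK/J_1\to0.
$$

By the triangle inequality for the norm with weights $w_j$, we may drop $\phi_j$ below $J_1$ and drop $\delta_0j$ above it.

Below $J_1$ we have $\delta_0j\to0$. Equations (8) and (10) and dominated convergence give

$$
\sum_{j\le J_1}w_j\sin^2(\pi\delta_0j)=\sigma^2\delta_0^2+o(1).
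$$

Above $J_1$ we put $y=j/M$, which has spacing $2/M$. At fixed $y$, Eq. (9) gives $Mw_j\to y^{-4}$, and (13) and (16) give $\pi\phi_j-P_t(y)\to0$. The function $C\min\{y^2,y^{-4}\}$ dominates $Mw_j\sin^2(\pi\phi_j)$. This part of the sum is therefore $\mathcal J[P_t]+o(1)$, and (20) is proved.

**Heights of the revivals.** Fix $m\ge0$ and put $d=2m+3$. For integers $1\le n\le2/(3q)$, let $L_{m,n}$ be the maximum of $L$ in the window $|t/t_m-n|\le1/2$. As $m$ and $n$ vary, these windows cover all $t\ge t_0/2$. Define

$$
\kappa_m=\min_{r_1,\dots,r_m\in\mathbb R}\mathcal J\Big[y^{d}+\sum_{i=1}^mr_iy^{2i+1}\Big]. \tag{22}
$$

By the properties of $\mathcal J$ noted above, the minimum is positive and is attained by some polynomial $P_*$.

Let $z=\pi b_{m+1}nqM^d$. From (1) and (14),

$$
z^{3/d}=[1+o(1)]\,\frac{N}{128\pi\tau_Q^2}\left(\frac{4nt_m}{d!}\right)^{3/d}.
$$

So (3) states that $L_{m,n}=\exp(-\kappa_mz^{3/d})+o(1)$, uniformly in $n$. We prove this along subsequences on which $z$ has a limit.

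Throughout the window, $|\delta_{m+1}|\ge nq/3$. If $z\to\infty$, then $\Theta\to\infty$ and both sides tend to zero.

Suppose that $z$ is bounded. Then $\delta_{m+i}=q^it/t_m$ for $i\ge1$. Since $qM^2\to0$, all coefficients of $P_t$ above degree $d$ tend to zero. If $L(t)$ stays away from zero, then $\Theta$ is bounded, so $t/t_m-n\to0$. The coefficient of $y^d$ is then $(-1)^{m+1}z+o(1)$. Scaling gives $\mathcal J[P_t]\ge\kappa_mz^{3/d}-o(1)$, which is the required upper bound on $L_{m,n}$.

For the lower bound, choose the targets in (17) to reproduce the lower coefficients of $(-1)^{m+1}P_*(z^{1/d}y)$. The errors in these coefficients are $O(qM^{d-2})=O(z/M^2)\to0$, and $\delta_0=0$. Equation (20) then shows that the bound is attained. This proves (3).

We now discuss what these formulas say.

First, the exponent in (3) is proportional to $n^{3/d}N^{(8m+6)/d}/\tau_Q^2$. Thus $L_{m,1}\to1$ exactly when

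$$
N\ll\tau_Q^{\gamma_m},\qquad\gamma_m=\frac{2m+3}{4m+3}=1,\ \frac57,\ \frac7{11},\ \frac35,\ \dots, \tag{23}
$$

and $L_{m,1}\to0$ when $N\gg\tau_Q^{\gamma_m}$. These thresholds accumulate at the Kibble-Zurek exponent $1/2$.

Second, $\kappa_0=\pi/12$, so $L_{0,n}=\exp(-nN^2/4608\tau_Q^2)+o(1)$. This is the direct extension of (2) to later peaks. Higher generations decay as stretched exponentials in $n$. Taking $r_i=0$ in (22) gives

$$
\kappa_m\le\frac{2^{3/d}}{12}\,\Gamma\!\left(1-\frac3d\right)\cos\frac{3\pi}{2d}\qquad(m\ge1),
$$

so that $\kappa_1<0.165$.

Third, all surviving peaks have the same shape. If any revival survives, then $qM^3=O(1)$, and a time shift of order $t_0/\sigma$ changes $P_t$ by $o(1)$. By (20), each peak is a Gaussian with full width at half maximum

$$
\sqrt{\frac{2\pi\ln2}{I}}\;\frac{\tau_Q^{3/4}}{\sqrt N}.
$$

This proves the scaling found in [3] and fixes its prefactor. The prefactor given there follows from replacing $W(x)$ by $e^{-\pi x^2}$. For $m\ge1$, each revival is a cluster of many such peaks.

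## VII. Absence of further revivals

At times beyond all powers of $N$, the number of relevant $\delta_m$ is unbounded, and the proof of (21) no longer applies. Nevertheless, for every $\alpha\in(0,1)$ there is a $B$ such that, for large $N$,

$$
\boxed{\,L(t)\le\exp\left(-K^{\alpha/5}\right)\qquad\text{for all }N^B\le t\le\exp\left(K^{1-\alpha}\right).\,} \tag{24}
$$

By (7) and (12), it is enough to show that at these times

$$
\sum_{j\le K}\|f_j\|^2>K^{\alpha/4}. \tag{25}
$$

We start from Pisot's idea that the integers closest to a linear recurrent sequence obey an exact recurrence, provided they are close enough [12]. We need a quantitative version on a finite window.

The Mahler measure of $G(z)=G_n\prod_i(z-z_i)$ is $\mathcal M(G)=|G_n|\prod_i\max\{1,|z_i|\}$. We use three known facts.

* **(a)** $\mathcal M$ is multiplicative and does not exceed the Euclidean norm of the coefficient vector (Landau's inequality).
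* **(b)** The lattices of integer points in a rational subspace of $\mathbb R^\ell$ and in its orthogonal complement have equal covolumes [13].
* **(c)** There is an absolute $c_0>0$ with the following property. If a nonzero algebraic integer of degree at most $n$ is not a root of unity, its minimal polynomial has $\ln\mathcal M\ge c_0/\ln^3(n+2)$. This is a weak form of Dobrowolski's theorem [14].

Suppose that (25) fails at some time $N^2\le t\le\exp(K^{1-\alpha})$, and put $A=4t/\pi$. We will show that $\ln A\le C\ln N$, which proves (25) for any $B>\max\{C,2\}$.

Let $\ell=\lfloor K^{1-\alpha/2}\rfloor$. The modes $j\le K$ contain at least $K^{\alpha/2}/5$ disjoint blocks of $2\ell$ consecutive modes. On one of these blocks, after relabeling,

$$
A\sin(\theta l+\phi)=a_l+e_l,\qquad a_l\in\mathbb Z,\qquad|e_l|\le\tfrac12,\qquad\sum_{l=0}^{2\ell-1}e_l^2\le5K^{-\alpha/4}. \tag{26}
$$

**Step 1: the integers $a_l$ obey a short recurrence.** Consider the vectors $\mathbf a_i=(a_i,\dots,a_{i+\ell-1})$ for $0\le i\le\ell$. Since $A>N^2$, we have $\mathbf a_0\ne0$. Let $n$ be the least index for which $\mathbf a_0,\dots,\mathbf a_n$ are linearly dependent, so that $1\le n\le\ell$. Then there is a polynomial $G$ of degree $n$, with coprime integer coefficients, such that

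$$
\sum_{i=0}^nG_ia_{l+i}=0\qquad(0\le l<\ell). \tag{27}
$$

Let $V$ be the $n$-dimensional volume spanned by $\mathbf a_0,\dots,\mathbf a_{n-1}$. We bound it in two ways.

For $i\ge2$, replace $\mathbf a_i$ by $\mathbf a_i-2\cos\theta\,\mathbf a_{i-1}+\mathbf a_{i-2}$. This triangular transformation preserves $V$ and cancels the sinusoid in (26). Each new vector has length at most $4\sqrt5K^{-\alpha/8}\le K^{-\alpha/9}$. The first two vectors have length at most $2A\sqrt\ell$. Thus

$$
V\le A^3K^{-\alpha(n-2)/9}.
$$

On the other hand, (27) makes $\mathbf a_0,\dots,\mathbf a_{n-1}$ orthogonal to the coefficient vectors of $z^sG(z)$ for $0\le s<\ell-n$. By Gauss's lemma, those coefficient vectors generate all integer points of the subspace they span. By (b), $V$ is at least the volume they span.

In the Gram-Schmidt procedure, $z^sG$ is replaced by $GQ$ for some monic real polynomial $Q$. By (a), this vector has length at least $\mathcal M(G)\mathcal M(Q)\ge\mathcal M(G)$. Therefore $V\ge\mathcal M(G)^{\ell-n}$.

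Comparing the two bounds gives

$$
(\ell-n)\ln\mathcal M(G)+\frac\alpha9(n-2)\ln K\le3\ln A.
$$

Since $\mathcal M(G)\ge1$ and $\ln A\le K^{1-\alpha}+1$, we conclude that

$$
n\le C\frac{\ln A}{\ln N}=o(K^{1-\alpha}),\qquad\ln\mathcal M(G)\le CK^{-\alpha/2}. \tag{28}
$$

**Step 2: all nonzero roots of $G$ are roots of unity.** By (28), $\mathcal M(G)<2$, so we may take $G$ monic. Also $CK^{-\alpha/2}<c_0/\ln^3(n+2)$ for large $N$. Facts (a) and (c) then give

$$
G(z)=(z-1)^rG_1(z),
$$

where $G_1$ is a monic integer polynomial whose roots are zero or roots of unity other than $1$.

A root of unity of order $s$ has degree $\varphi(s)\ge cs/\ln(s+1)$, where $\varphi$ is Euler's function. Since $n\le N^{1-c}$, all orders occurring here are at most $N/2$. Every root $\zeta$ of $G_1$ therefore satisfies $|1-\zeta|\ge8/N>2\theta$, and hence $|e^{i\theta}-\zeta|\ge|1-\zeta|/2$. As $G_1(1)$ is a nonzero integer,

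$$
|G_1(e^{i\theta})|\ge2^{-n}.
$$

The moduli of the coefficients of $G_1$ sum to at most $2^n$.

**Step 3: the sinusoid is close to a polynomial.** Apply $G_1(S)$ to (26), where $S$ is the shift $l\to l+1$. By (27), the integer sequence $Q(l)=G_1(S)a_l$ has vanishing $r$-th difference. On $0\le l<\ell$ it is thus an integer-valued polynomial of some degree $D<n$. We set $D=-1$ if $Q=0$. By Step 2,

$$
|A'\sin(\theta l+\phi')-Q(l)|\le2^n,\qquad A'\ge2^{-n}A. \tag{29}
$$

We take differences of (29) with step $h=\lfloor K^{\alpha/2}\rfloor$. By (28), $nh+1<\ell$, so they fit in the window. Each difference multiplies the amplitude of the sinusoid by $\omega=2\sin(h\theta/2)\ge1/N$.

The $(D+1)$-th difference annihilates $Q$. Whatever its phase, a unit sinusoid of frequency $\theta$ has modulus at least $\sin(\theta/2)\ge1/N$ at $l=0$ or at $l=1$. Hence

$$
A'\omega^{D+1}\le4^nN. \tag{30}
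$$

If $D\ge0$, the $D$-th difference of $Q$ is a nonzero integer multiple of $h^D$. Equations (29) and (30) then give

$$
h^D\le A'\omega^D+4^n\le4^n(N^2+1).
$$

Since $\ln h\ge c\ln N$, we obtain $D\ln N\le C(n+\ln N)$. This also holds when $D=-1$.

Equations (29) and (30) imply $A\le8^nN^{D+2}$. Together with (28), this yields

$$
\ln A\le C(n+\ln N)\le C'\left(\frac{\ln A}{\ln N}+\ln N\right).
$$

For large $N$ it follows that $\ln A\le2C'\ln N$. This completes the proof of (25) and (24).

We draw two conclusions.

First, the list (3) is complete up to the time $\exp(K^{1-\alpha})$. Let $N\simeq\tau_Q^\gamma$ with $\gamma_{m+1}<\gamma<\gamma_m$, and fix a level $L_*\in(0,1)$. By (3) and (24), the last time before $\exp(K^{1-\alpha})$ at which $L\ge L_*$ is

$$
t_{\rm last}\simeq\frac{(2m+3)!}{4}\left[\frac{128\pi\tau_Q^2\ln(1/L_*)}{\kappa_mN}\right]^{(2m+3)/3}. \tag{31}
$$

For $1<\gamma<2$, the echo tends to zero uniformly on the whole interval $t_0/2\le t\le\exp(K^{1-\alpha})$. Thus the orthogonality that Gu and Qiu proved near $t=N/2$ lasts for a nearly exponential time.

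Second, (21) and (25) use only the dispersion relation and (4), so they apply to other initial states. Consider a sudden quench from a fixed $g>1$ to $g=1$. Equation (6) still holds, now with $w_j\to1$ as $k\to0$. Take $K=M=N^{1-\alpha}$ with $\alpha<1/3$.

For $t_0/2\le t\le N^B$, let $m$ be the largest index with $t/t_m\ge1/2$. Then $\delta_{m+1}\ge q/2\gg K^{-3}$. So (21) with $J=K$, together with (7), forces $L\to0$. Equation (25) extends this to all $t\le\exp(N^{1-2\alpha})$.

In the other direction, Dirichlet's theorem gives an integer $1\le n\le N^{N/2}$ such that all $\|f_j\|\le1/N$ at $t=nt_0$. At that time $L\to1$. The first return to any fixed level after $t_0/2$ therefore occurs at the time $\exp(N^{1+o(1)})$. This is a statement about the first return itself, not about an average over returns.

## VIII. The Loschmidt echo in the infinite-time limit

We return to the Kibble-Zurek quench. Fix $L_*\in(0,1)$, and let $\mathcal P$ be the upper or lower limit, as $T\to\infty$, of the fraction of $[0,T]$ on which $L\ge L_*$. We show that

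$$
\boxed{\,\ln\mathcal P=-\left[\frac3{16}+o(1)\right]\frac{(\Omega K)^{4/3}}{[\ln(1/L_*)]^{1/3}}\,} \tag{32}
$$

where

$$
\Omega=\int_0^\infty\Psi(y^{-4})\,dy,\qquad\Psi(s)=-\ln\int_0^\pi\frac{d\vartheta}\pi\,e^{-s\sin^2\vartheta}.
$$

Let $J_0$ be the largest integer below $\varphi(4N)/2$. Then $J_0\ge cN/\ln N\gg M$. By (8), the modes $j>J_0$ contribute $O(M^3/J_0^3)=o(1)$ to $\ln L$ at all times.

The remaining frequencies are rationally independent, by a cyclotomic argument of the kind used for state transfer in [15]. A nontrivial rational relation among $\sin(j\theta/2)$, $j\le J_0$, would give a rational polynomial of degree at most $2J_0$ vanishing at $e^{i\theta/2}$. That number is a primitive $4N$-th root of unity, so its degree is $\varphi(4N)>2J_0$.

By the Kronecker-Weyl theorem, these phases are equidistributed. Up to $o(1)$, the quantity $-\ln L$ is therefore distributed as

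$$
Y=\sum_{j\le J_0}Y_j,\qquad Y_j=-\ln\left(1-w_j\sin^2\vartheta_j\right),
$$

with independent uniform angles $\vartheta_j$.

Fix $\lambda>0$ and put $y=j/M$. By (9), $-\ln\langle e^{-\lambda MY_j}\rangle\to\Psi(\lambda y^{-4})$ at fixed $y$. This quantity is also bounded by the integrable function $C\ln(1+y^{-4})$. For $y\ge1$, the bound follows from $Y_j\le2w_j$. For $y<1$, it follows by restricting the average to $\sin^2\vartheta_j\le\min\{1/2,1/(\lambda Mw_j)\}$, where $\lambda MY_j\le2$. Dominated convergence gives

$$
\frac1M\ln\langle e^{-\lambda MY}\rangle\to-\frac12\int_0^\infty\Psi(\lambda y^{-4})\,dy=-\frac\Omega2\lambda^{1/4}. \tag{33}
$$

The rest is the standard change-of-measure argument [16]. For $x>0$, put $\lambda_x=(\Omega/8x)^{4/3}$. Markov's inequality and (33) yield

$$
\frac1M\ln\mathrm{Prob}(Y\le x)\le\lambda_xx-\frac\Omega2\lambda_x^{1/4}+o(1)=-\frac3{16}\Omega^{4/3}x^{-1/3}+o(1).
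$$

For the lower bound, take $0<x'<x$ and reweight the measure by $e^{-\lambda_{x'}MY}$. The limit in (33) has derivative $-x'$ at $\lambda_{x'}$. Markov's inequality, with $\lambda$ slightly above and slightly below $\lambda_{x'}$, then shows that $Y\to x'$ in the reweighted probability. Hence, for $0<\zeta<x-x'$,

$$
\mathrm{Prob}(Y<x)\ge[1-o(1)]\,e^{\lambda_{x'}M(x'-\zeta)}\langle e^{-\lambda_{x'}MY}\rangle.
$$

Letting $\zeta\to0$ and $x'\to x$ gives the same exponent. This exponent is continuous in $x$, so the $o(1)$ contribution of the high modes does not affect it. Setting $x=\ln(1/L_*)$ proves (32).

This result has two implications.

First, the exponent grows as $N^{4/3}/\tau_Q^{2/3}$. Treating $\ln L$ as a Gaussian variable, as in [6], would give an exponent proportional to $K$, because its mean and variance both scale that way. Revivals are much rarer than this, since the weakly excited modes $K\ll j\lesssim M$ must also rephase.

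Second, we can bound the time at which revivals resume. The set $\{Y\le x\}$ on the torus of phases has measure at least $e^{-CM}$. Translate it by the evolution over multiples of the time $e^K$. Two of the first $\lfloor e^{CM}\rfloor+1$ translates must intersect.

So at some time between $e^K$ and $e^{C'M}$, the phases are differences of two points of this set. Since $|\sin(\vartheta-\vartheta')|\le|\sin\vartheta|+|\sin\vartheta'|$, we have $L\ge1-4x-o(1)$ at that time. Combining this with (24), the first return to the level $L_*$ after the revivals (3) have ended satisfies

$$
K^{1-o(1)}\le\ln t\le CK^{4/3}. \tag{34}
$$

## IX. Summary

We have followed the Ising ring long after a quench that stops at the critical point. Earlier work on this protocol dealt with revivals on the time scale $N$ [3,4]. We have shown that they begin a hierarchy with periods of order $N,N^3,N^5,\dots$, and that the size of the ring relative to the Kibble-Zurek length decides how many generations exist.

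Equation (20) gives the echo at every polynomial time, and (3) gives the height of every revival. Equation (24) shows that nothing is missing from this list until a time nearly exponential in $N/\hat\xi$. Equation (32) describes the recurrences that remain in the infinite-time limit.

These results are asymptotic and concern an isolated, exactly integrable chain. The errors in (3) and (20) are additive, so these formulas do not give the logarithm of an echo that tends to zero. For the first revival, that logarithm is given by [4].

Two questions remain open. The constants $\kappa_m$ with $m\ge1$ are determined by the finite-dimensional minimization (22), for which we have no closed form. Also, the bounds in (34) do not meet. Equation (32) suggests that $4/3$ is the true exponent, but we have not proved this.
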